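\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\def\cH{\mathcal H}
\def\cI{\mathcal I}
\def\cR{\mathcal R}
\def\cV{\mathcal V}
\def\RS{\textsc{RectStab}}
\def\SegS{\textsc{SegStab}}
\def\USS{\textsc{UnitSqrStab}}

\title{Short Proofs of Integrality Gaps Below 2\\ for Stabbing Segments and Unit Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rectangle stabbing asks for a cheapest set of horizontal and vertical lines that meets every member of a family of axis-parallel rectangles. Its standard LP relaxation has integrality gap $2$. Elbassioni and Ray proved that the gap is at most $1.935$ for horizontal and vertical segments, and at most $1.9\overline{3}$ for unit squares in the unweighted continuous setting. We give short proofs of both theorems, with the constants $1.901$ and $23/12=1.91\overline{6}$. For segments, an explicit choice of thresholds reduces the analysis to one integration. For unit squares, we charge to a greedy family of disjoint intervals. This argument also covers the unweighted discrete setting.
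\end{abstract}

\section{Introduction}
A line \emph{stabs} a rectangle if it intersects it. In the rectangle stabbing problem, a family of axis-parallel rectangles has to be stabbed as cheaply as possible by horizontal and vertical lines. The lines come from a given set in the \emph{discrete} version, and are unrestricted in the \emph{continuous} version. Gaur, Ibaraki and Krishnamurti~\cite{GIK02} rounded the standard LP relaxation within a factor of $2$, and Ben-David et al.~\cite{BGMS12} showed that this factor is tight. For horizontal segments, Kovaleva and Spieksma~\cite{KS06} determined the gap to be $e/(e-1)$ by rounding at a well-chosen threshold.

Elbassioni and Ray~\cite{ER21} used random thresholds to get below $2$ in two further cases. We keep their rounding schemes and replace the analysis of each.
\begin{itemize}
\item \emph{Horizontal and vertical segments.} The bound $1.935$ in~\cite{ER21} uses a threshold density found by experiment, and is checked on four ranges of LP values with the help of numerical estimates. We take the thresholds from a solution of $-f'(u)f(1-u)=u$. One short computation then handles all LP values and gives $1.901$ (Theorem~\ref{t1}).
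\item \emph{Unit squares.} The bounds $1.98\overline{3}$ and $1.9\overline{3}$ in~\cite{ER21} combine a randomly shifted partition with dual solutions of an auxiliary LP, constructed case by case for configurations of $10$ and $15$ intervals. We select disjoint intervals greedily and compare each with its two neighbors. This gives $23/12$ (Theorem~\ref{t2}). The proof also applies to the unweighted discrete version, which was left open in~\cite{ER21}.
\end{itemize}
Both proofs are self-contained and lead to deterministic polynomial-time algorithms.

\subsection{Related Work}
The closest work is~\cite{ER21}. From it we take the two-threshold algorithm of Section~\ref{sec:seg} and the idea, used in Section~\ref{sec:sq}, of averaging the size of an optimal net over a uniform threshold. The journal version~\cite{ER24} approaches the same two problems through factor-revealing LPs. We have consulted only its abstract, so our numerical comparisons are with~\cite{ER21}. The recent paper of Ajwani et al.~\cite{A26} quotes $1.9\overline{3}$ as the best known upper bound for unit squares, and raises the lower bound to $14/9$. For squares of arbitrary sizes, Elbassioni, Gajjala and Ray~\cite{EGR26} showed that the gap is $2$.

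The two facts about nets recalled below are classical. So is the observation that selecting unit intervals greedily by weight loses a factor of at most $2$. Our contributions are the thresholds of Section~\ref{sec:seg} with their analysis, and the charging argument of Section~\ref{sec:sq}.

\subsection{Problem definition and preliminaries}
An instance of \RS\ consists of a finite set $\cR$ of closed axis-parallel rectangles, finite sets $\cV$ and $\cH$ of vertical and horizontal lines that together stab $\cR$, and non-negative weights $w$ on these lines. The goal is a subset of $\cV\cup\cH$ of minimum weight that stabs $\cR$. The instance is \emph{unweighted} if $w\equiv1$. The continuous version is a special case of the unweighted one, since parallel lines that stab the same rectangles are interchangeable. As in~\cite{ER21}, \SegS\ is the case where $\cR$ consists of horizontal and vertical segments, and \USS\ is the case where it consists of unit squares.

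For $r\in\cR$, let $r_x\subseteq\cV$ and $r_y\subseteq\cH$ be the sets of lines that stab $r$. Writing $x(S):=\sum_{i\in S}x_i$, the standard relaxation is
\begin{equation}\label{LP}
z^*:=\min\Big\{\sum_{i\in\cV}w_ix_i+\sum_{j\in\cH}w_jy_j\ :\ x(r_x)+y(r_y)\ge1\ \text{ for all } r\in\cR,\quad x,y\ge0\Big\}.
\end{equation}
Throughout, $(x,y)$ is an optimal solution. We identify the lines of each direction with the points where they cross a perpendicular axis.

\paragraph{$\epsilon$-nets.}
Let $V$ be a finite set of points on a line, with \emph{values} $x_v\ge0$. An \emph{interval} is a non-empty set of consecutive points of $V$. For example, each non-empty $r_x$ is an interval of $\cV$. Given a family $\cI$ of intervals and $\epsilon>0$, an \emph{$\epsilon$-net} is a subset of $V$ that meets every $I\in\cI$ with $x(I)\ge\epsilon$.
\begin{itemize}
\item[(N1)] \emph{There is a random $\epsilon$-net that contains each $v\in V$ with probability at most $x_v/\epsilon$.}

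This is systematic sampling~\cite{M49}. Lay half-open segments of lengths $x_v$ end to end, in the order of $V$. Draw $\delta$ uniformly from $[0,\epsilon)$, and take $v$ if its segment meets $\delta+\epsilon\mathbb Z$. Consecutive segments of total length at least $\epsilon$ always meet this set.

\item[(N2)] \emph{The minimum size of an $\epsilon$-net equals the maximum number of pairwise disjoint $I\in\cI$ with $x(I)\ge\epsilon$.}

Among the intervals of value at least $\epsilon$ that are not yet hit, repeatedly choose one that ends first and take its last point. The chosen intervals are pairwise disjoint, so the resulting net is optimal.
\end{itemize}

\section{Segment Stabbing}\label{sec:seg}
Our thresholds are built from the positive function
\[
f(u):=\tfrac1{10}\,(1+10u)^{1/12}\,(11-10u)^{11/12},\qquad u\in[0,1].
\]
It satisfies
\[
f(u)f(1-u)=\frac{(1+10u)(11-10u)}{100}
\qquad\text{and}\qquad
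\frac{f'(u)}{f(u)}=\frac{-100u}{(1+10u)(11-10u)}.
\]
Multiplying these gives $-f'(u)f(1-u)=u$. Hence the continuous function $t:[0,1]\to[0,1)$ defined by
\begin{equation}\label{e:t}
t(u):=\frac{u}{u+f(1-u)}\qquad\text{satisfies}\qquad\frac1{1-t(u)}=1-f'(u).
\end{equation}

\paragraph{Algorithm.}
Draw $u$ uniformly from $[0,1]$, and put $\tau_x:=t(u)$ and $\tau_y:=t(1-u)$.
\begin{enumerate}
\item Select every vertical line with $x_i\ge\tau_x$ and every horizontal line with $y_j\ge\tau_y$.
\item Using (N1), add a random $(1-\tau_y)$-net of vertical lines and a random $(1-\tau_x)$-net of horizontal lines.
\end{enumerate}

\paragraph{Analysis.}
A horizontal segment $r$ is stabbed by at most one horizontal line. If Step~1 misses $r$, then $y(r_y)\le\tau_y$. So $x(r_x)\ge1-\tau_y$, and the vertical net stabs $r$. Vertical segments are symmetric. The output is therefore always feasible, and it remains to bound its expected weight.

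\begin{lemma}\label{l1}
A line with LP value $z$ is selected with probability at most $(1+f(0))\,z$.
\end{lemma}
\begin{proof}
Replacing $u$ by $1-u$ exchanges the two directions, so we may assume that the line is vertical. Let $a$ be the largest number in $[0,1]$ with $t(a)\le z$. It exists because $t$ is continuous and $t(0)=0$. Given any $u>a$, Step~1 does not select the line, and by~\eqref{e:t} Step~2 selects it with probability at most $z/(1-\tau_y)=z\,(1-f'(1-u))$. The overall probability is thus at most
\[
a+z\int_a^1\big(1-f'(1-u)\big)\,du
\;=\;(1+f(0))\,z+\Big[a-z\big(a+f(1-a)\big)\Big].
\]
The term in square brackets is non-positive, since $t(a)\le z$.
\end{proof}

By linearity of expectation, the output has expected weight at most $(1+f(0))\,z^*$. Since $1.221^{12}<11$, we have $f(0)=1.1\cdot11^{-1/12}<1.1/1.221<0.901$. We have proved the following.

\begin{theorem}\label{t1}
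The integrality gap of \SegS, with arbitrary weights and an arbitrary set of available lines, is at most $1+\frac1{10}\,11^{11/12}<1.901$.
\end{theorem}

\paragraph{Remark.}
Step~1 has at most $(|\cV|+1)(|\cH|+1)$ possible outcomes. For each of them, complete the solution optimally where possible, using vertical lines for the remaining horizontal segments and horizontal lines for the remaining vertical ones. These are two problems of hitting intervals by weighted points, so they are solvable in polynomial time. The best solution found is no heavier than any output of the randomized algorithm.

\paragraph{Remark.}
Here is how $f$ arises. Subtracting the equation $-f'(u)f(1-u)=u$ from its copy at $1-u$ shows that $f(u)f(1-u)$ has derivative $1-2u$. So this product is $(\eta+u)(1+\eta-u)$ for some $\eta$, and $f'/f$ is a rational function that can be integrated. The choice $\eta=0$ gives $f(u)=1-u$, the constant threshold $1/2$, and the factor $2$. We took $\eta=1/10$.

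\section{Unweighted Unit Square Stabbing}\label{sec:sq}
For any $\tau\in(0,1)$, a $\tau$-net of vertical lines and a $(1-\tau)$-net of horizontal lines together stab all the squares. Following~\cite{ER21}, we draw $\tau$ uniformly, so we need to bound the average size of an optimal net.

Call a family of intervals \emph{proper} if no member contains points on both sides of another member. In a proper family, no member meets three pairwise disjoint members, as it would contain points on both sides of the middle one. Given $V$, $x$ and $\cI$, let $\psi(\tau)$ be the minimum size of a $\tau$-net.

\begin{lemma}\label{l2}
If $\cI$ is proper, then $\int_0^\infty\psi(\tau)\,d\tau\le\frac{23}{12}\,x(V)$.
\end{lemma}

Scan $\cI$ in order of non-increasing value, and keep an interval if it is disjoint from all those kept so far. Let $G_1,\dots,G_m$ be the kept intervals \emph{from left to right}, and put $g_i:=x(G_i)$. By construction,
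\begin{equation}\label{e:greedy}
\text{every $I\in\cI$ meets some $G_i$ with $g_i\ge x(I)$.}
\end{equation}
Write $j\sim i$ if $i,j\in\{1,\dots,m\}$ and $|i-j|=1$. Let $b_i\ge g_i$ be the total value of the points strictly between $G_{i-1}$ and $G_{i+1}$, where a missing neighbor imposes no restriction. Finally, let
\[
D_i:=\Big\{\tau\in(0,g_i]\ :\ 2\tau\le b_i+\sum_{j\sim i,\ g_j<\tau}g_j\Big\}.
\]
This set is a finite union of real intervals, and $|D_i|$ denotes its length.

The end points of the $G_i$ with $g_i\ge\tau$ form a $\tau$-net, which already gives the lemma with the constant $2$. The improvement comes from two claims. The first shows that $G_i$ has to pay the full price of $2$ only at thresholds in $D_i$, and the second bounds the length of these sets.

\begin{claim}\label{c1}
$\int_0^\infty\psi(\tau)\,d\tau\le\frac32\sum_ig_i+\frac12\sum_i|D_i|$.
\end{claim}
\begin{proof}
Fix $\tau>0$, and call $G_i$ \emph{heavy} if $g_i\ge\tau$. By (N2), there are $\psi(\tau)$ pairwise disjoint members of $\cI$, each of value at least $\tau$. Let each of them split one unit of charge equally among the heavy $G_i$ that it meets. There is at least one such $G_i$, by~\eqref{e:greedy}.

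Since $\cI$ is proper, a heavy $G_i$ is charged by at most two intervals. It therefore receives at most $3/2$, unless it is charged by two intervals $A$ and $B$ that meet no other heavy $G_j$, in which case it receives $2$. In that case, properness also prevents $A$ and $B$ from extending beyond the far end of $G_{i-1}$ or of $G_{i+1}$. So each point of $A\cup B$ lies strictly between these two neighbors, or in one of them that is not heavy. As $A$ and $B$ are disjoint,
\[
2\tau\le x(A)+x(B)\le b_i+\sum_{j\sim i,\ g_j<\tau}g_j,
\]
that is, $\tau\in D_i$. Hence $\psi(\tau)\le\frac32\,\#\{i:\tau\le g_i\}+\frac12\,\#\{i:\tau\in D_i\}$. Now integrate over $\tau$.
\end{proof}

\begin{claim}\label{c2}
$\sum_i|D_i|\le\frac56\sum_ib_i$.
\end{claim}
\begin{proof}
Let $h_i$ be the number of $j\sim i$ with $g_j\ge g_i$, and let $s_i$ be the sum of $g_j$ over the remaining $j\sim i$. Only these remaining neighbors can contribute to the sum in the definition of $D_i$, so
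\begin{equation}\label{e:a}
|D_i|\le\tfrac12(b_i+s_i).
\end{equation}
We also have
\begin{equation}\label{e:b}
|D_i|\le\big(1-\tfrac14h_i\big)\,b_i\le b_i-\tfrac14h_ig_i.
\end{equation}
For $h_i=0$ this holds because $|D_i|\le g_i\le b_i$. For $h_i=2$ it is~\eqref{e:a} with $s_i=0$. For $h_i=1$ at most one neighbor can contribute, so $D_i\subseteq(0,\frac12b_i]\cup(s_i,\frac12(b_i+s_i)]$, where $s_i\le b_i$. Thus $|D_i|\le b_i-\frac12s_i$, and averaging this with~\eqref{e:a} gives $|D_i|\le\frac34b_i$.

Each $g_j$ occurs in at most $h_j$ of the sums $s_i$, so $\sum_is_i\le\sum_ih_ig_i$. Adding twice~\eqref{e:a} to four times~\eqref{e:b} and summing over $i$, we obtain
\[
6\sum_i|D_i|\le5\sum_ib_i+\sum_is_i-\sum_ih_ig_i\le5\sum_ib_i.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l2}]
Put $W:=\sum_ig_i\le x(V)$. In $\sum_ib_i$, a point of some $G_i$ is counted once and any other point at most twice, so $\sum_ib_i\le2x(V)-W$. By the two claims,
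\[
\int_0^\infty\psi(\tau)\,d\tau\le\tfrac32W+\tfrac5{12}\big(2x(V)-W\big)=\tfrac{13}{12}W+\tfrac{10}{12}x(V)\le\tfrac{23}{12}x(V).\qedhere
\]
\end{proof}

\begin{theorem}\label{t2}
The integrality gap of unweighted \USS\ is at most $23/12=1.91\overline{6}$, in both the continuous and the discrete version.
\end{theorem}
\begin{proof}
The non-empty sets $r_x$, $r\in\cR$, form a proper family. Indeed, if $r_x$ had points on both sides of a non-empty $r'_x$, then the horizontal projection of $r'$ would lie in the interior of that of $r$, although both have length $1$. The same holds for the sets $r_y$. Let $\psi_x$ and $\psi_y$ be the optimal net sizes for these two families, with the values $x$ and $y$ respectively.

For $\tau\in(0,1)$, the constraints of~\eqref{LP} give $x(r_x)\ge\tau$ or $y(r_y)\ge1-\tau$ for every $r\in\cR$. So $\cR$ can be stabbed by $\psi_x(\tau)+\psi_y(1-\tau)$ lines. By Lemma~\ref{l2},
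\[
\int_0^1\big(\psi_x(\tau)+\psi_y(1-\tau)\big)\,d\tau\le\tfrac{23}{12}\big(x(\cV)+y(\cH)\big)=\tfrac{23}{12}\,z^*,
\]
and some $\tau\in(0,1)$ does at least as well as this average.
\end{proof}

\paragraph{Remark.}
The integrand is constant between consecutive numbers of the form $x(r_x)$ or $1-y(r_y)$. Trying one $\tau$ in each of these $O(|\cR|)$ ranges, and computing the nets by (N2), gives a deterministic algorithm.

\section{Conclusions}
We do not know the exact gap for either problem. For segments, Elbassioni and Ray~\cite{ER21} report numerical evidence that estimating the nets by (N1) cannot give a bound below $1.89$, so a substantial improvement on Theorem~\ref{t1} seems to need another idea. For unit squares there appears to be more room: their conjecture would replace the constant in Lemma~\ref{l2} by $(35-\sqrt5)/20\approx1.638$. Our charging argument counts lines, and does not address the weighted version of \USS.

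\end{document}
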